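# Optimal Individual Fairness in Advertising Auctions through Threshold Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ad auction is *value stable* if users who receive multiplicatively similar bids receive additively similar allocations. A function $f$ specifies the strength of this requirement. Chawla and Jagadeesan determined the social welfare achievable under value stability up to a logarithmic factor for a broad class of $f$, and asked whether this factor can be made constant. For a polynomial family $f_\ell$, they determined it up to an additive $1/k$, where $k$ is the number of advertisers.

This work makes two contributions. First, we remove the logarithmic factor entirely, along with all assumptions on $f$. For every $f$, we give a formula for the best approximation ratio that can be guaranteed independently of $k$, and a truthful prior-free auction that attains it. Second, we determine the exact optimum for a given number of advertisers in three cases: for $f_\ell$ with any $\ell$ and any $k\ge6$; for every nondegenerate $f$ once $k$ is large; and for every $f$ when $k=2$.

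## 1 Introduction

Ad auctions decide who hears about jobs, housing and credit. They can treat similar people very differently even when no advertiser does so. If the highest bid wins, a slight difference between the bids on two users can give them entirely different ads.

**We ask exactly how much social welfare an auction must give up to prevent this.** We work in the model of Chawla and Jagadeesan [2], which builds on individual fairness [5, 6] and on work of Chawla, Ilvento and Jagadeesan [1]. There are $k$ advertisers and one slot. The auction maps the advertisers' values for a user to a distribution over ads. If every value changes by at most a factor $\lambda$, each ad's probability may change by at most $f(\lambda)$. Performance is the worst-case ratio between the expected value of the displayed ad and the highest value.

To our knowledge, the best previous results are the two main theorems of [2].

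- For $f_\ell(\lambda)=1-\lambda^{-2\ell}$, Inverse Proportional Allocation (IPA) has ratio at least $\alpha_\ell=1-\ell^\ell/(\ell+1)^{\ell+1}$, and no algorithm exceeds $\alpha_\ell+1/k$.
- Suppose $f$ is nondecreasing and $f(\lambda)/\ln\lambda$ is nonincreasing. If ratio $\alpha$ is achievable for all $k$, then a capped version of IPA achieves $\alpha/(4\ln(1/\alpha)+2)$.

Reducing the second loss to a constant factor is posed as an open problem in [2, Section 5.3].

### 1.1 Our contributions

**The optimal tradeoff for every constraint.** We study **Threshold Allocation**, in which an advertiser's probability is a fixed function of the ratio between its value and a common threshold. The threshold is set so that the probabilities sum to one. Fitting this function to $f$ loses nothing.

**Theorem 1 (Informal).** *For every $f:[1,\infty]\to[0,1]$ there is an explicit number $\alpha(f)$ such that a truthful, value-stable Threshold Allocation has ratio at least $\alpha(f)$ for all $k$, and no value-stable algorithm exceeds $\alpha(f)+1/k$. Under the assumptions of [2] on $f$,*
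$$\alpha(f)=\inf_{\lambda>1}\big\{f(\lambda)+(1-f(\lambda))\lambda^{-2}\big\}.$$

**The optimal tradeoff for a given number of advertisers.** The term $1/k$ matters when few advertisers compete. We remove it with a different Threshold Allocation, which is a proportional allocation with the large shares damped.

**Theorem 2 (Informal).** *For every $\ell>0$ and $k\ge6$, the best ratio of any algorithm that is value stable for $f_\ell$ is exactly*
$$1-\max_{0\le y\le1}\,(y^\ell-1/k)(1-y),$$
*and a truthful algorithm attains it.*

At $\ell=1$ this equals $1-\frac14(1-1/k)^2$. For six advertisers that is $119/144\approx0.826$, whereas IPA guarantees $3/4$. The analogous formula holds for every nondegenerate $f$ once $k$ is large, but we show that it does not hold for every $f$. We also solve the case $k=2$ for every $f$. For $f_\ell$, we leave open $k=3$ and part of the range of $\ell$ for $k=4,5$.

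### 1.2 Further extensions

Chawla, Rezvan and Sauerberg [3] extended the guarantee $\alpha_\ell$ for $f_\ell$ to multiple slots. Using their layering of slots, we extend the guarantee $\alpha(f)$ for every $f$, provided slots may be left empty.

### 1.3 Other related work

Rules of threshold form are not new. They include IPA [2], proportional allocation [1], additive perturbed utility models [8] and sparsemax [10]. Our contribution is the choice of rule and the proof of its exact optimality. Epasto et al. [7] and Goldberg, Fanti and Shah [9] obtain near-optimal tradeoffs between approximation and Lipschitz continuity for related selection problems.

Our upper bound for general $k$ is that of [1], combined with chaining as in [2]. Our first welfare argument follows the one for IPA. We also use two classical ideas: monotone maps that commute with translations are nonexpansive [4], and functions with a prescribed modulus of continuity can be built as envelopes [11].

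### 1.4 Outline for the rest of the paper

Section 2 gives the model and the upper bound. Section 3 defines the algorithm and states our results. Section 4 proves the result for general $f$, Section 5 treats a given number of advertisers, and Section 6 treats multiple slots. Two calculus facts are proved in the appendix.

## 2 Ad auctions and value stability

There are $k\ge2$ advertisers. An allocation function maps each value vector $v\in[0,\infty)^k$ to a probability vector $a(v)$. It can be implemented truthfully exactly when each $a_i$ is nondecreasing in $v_i$ [12], and we then call it *truthful*. It *achieves ratio* $\alpha$ if $a(v)\cdot v\ge\alpha\max_iv_i$ for all $v$.

**Definition 3 ([2]).** Let $f:[1,\infty]\to[0,1]$. An allocation function is *value stable* for $f$, or *$f$-stable*, if for all $v,v'$ and $i$,
$$|a_i(v)-a_i(v')|\le f(\lambda),\qquad\text{where }\lambda=\max_j\max\{v_j/v'_j,\ v'_j/v_j\}.$$
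Here $0/0=1$, and $c/0=\infty$ for $c>0$.

Let $\mathrm{OPT}_k(f)$ be the supremum of the ratios achieved by $f$-stable allocation functions, truthful or not.

**The effective constraint.** Stability can be applied repeatedly along a sequence of value vectors. We therefore define, for $t\in\mathbb R$,
$$\phi(t)=\inf\Big\{\sum_{j=1}^Jf(\lambda_j)\ :\ J\ge0,\ \lambda_j\in[1,\infty],\ \prod_{j=1}^J\lambda_j^2\ge e^t\Big\}.$$
This function is nondecreasing and subadditive, and vanishes on $(-\infty,0]$. It satisfies $\phi(2\ln\lambda)\le f(\lambda)$ and $\phi\le f(\infty)$.

If $f$ is nondecreasing and $f(\lambda)/\ln\lambda$ is nonincreasing, then $f(\lambda\mu)\le f(\lambda)+f(\mu)$, so $\phi(t)=f(e^{t/2})$ for $t>0$. For $f_\ell$ this gives $\phi(t)=1-e^{-\ell t}$. Put
$$\alpha(f)=1-\sup_{t\ge0}\,(1-\phi(t))(1-e^{-t}),\qquad U_k(f)=1-\sup_{t\ge0}\,\big(1-\tfrac1k-\phi(t)\big)(1-e^{-t}).$$

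**Lemma 4 (after [1, 2]).** $\mathrm{OPT}_k(f)\le U_k(f)\le\alpha(f)+1/k$.

*Proof.* Fix $t>0$ and a sequence $\lambda_1,\dots,\lambda_J$ as in the definition of $\phi(t)$. At the all-ones vector, some $i$ has $a_i\le1/k$. In step $j$, multiply $v_i$ by $\lambda_j$ and divide the other values by $\lambda_j$. If some $\lambda_j$ is infinite, instead set the other values to zero in a single step.

At the end, $a_i\le1/k+\sum_jf(\lambda_j)$, and all other values are at most $e^{-t}v_i$. The ratio there is at most $1-(1-a_i)(1-e^{-t})$. Optimizing over the sequence and over $t$ gives the first inequality. The second follows from the definitions. ∎

**Admissible functions.** For $0\le\alpha<1$, let
$$h_\alpha(t)=\max\Big\{-1,\ 1-\frac{1-\alpha}{1-e^{-t}}\Big\}\quad(t>0),\qquad h_\alpha(t)=-1\quad(t\le0).$$
This function is nondecreasing and Lipschitz, tends to $\alpha$ as $t\to\infty$, and is concave where it exceeds $-1$. For $p\in[0,1]$ and $t\in\mathbb R$,
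$$p\ge h_\alpha(t)\iff p+(1-p)e^{-t}\ge\alpha.\tag{1}$$

**Definition 5.** A nondecreasing function $g:\mathbb R\to\mathbb R$ is *$\alpha$-admissible* if $g\ge h_\alpha$ and $g(t+d)\le g(t)+\phi(d)$ for all $t\in\mathbb R$ and $d\ge0$.

Since $\phi$ is subadditive, the envelope
$$\psi_\alpha(s)=\sup_{d\ge0}\,\{h_\alpha(s+d)-\phi(d)\}$$
is $\alpha$-admissible. It is at most $\alpha$. It is also Lipschitz, because $h_\alpha$ is, even when $\phi$ is discontinuous.

## 3 The Threshold Allocation algorithm and our results

A *profile* is a continuous nondecreasing function $G:\mathbb R\to[0,1]$ with $G(-\infty)=0$. Write $\beta=G(+\infty)$.

**Algorithm 1 (Threshold Allocation with profile $G$).** Let $P=\{i:v_i>0\}$ and $m=|P|$. Let $x_i=\ln v_i$ for $i\in P$.

1. If $k\beta\le1$, allocate uniformly.
2. If $m\beta\le1<k\beta$, give $\beta$ to each advertiser in $P$, and $(1-m\beta)/(k-m)$ to each of the others.
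3. If $m\beta>1$, let $\tau(x)$ be the largest solution of $\sum_{i\in P}G(x_i-\tau)=1$. Give $G(x_i-\tau(x))$ to each $i\in P$, and zero to the others.

Case 3 is the main case. The threshold exists there because the sum is continuous in $\tau$, with limits $m\beta>1$ and $0$. In Cases 2 and 3, every allocation lies in $[0,\beta]$.

### 3.1 Incentive compatibility

Call a function $T:\mathbb R^P\to\mathbb R$ *topical* if it is nondecreasing in each coordinate and $T(x+c\mathbf 1)=T(x)+c$ for all $c$. Comparing $x$ with $x'\pm\|x-x'\|_\infty\mathbf 1$ shows that
$$|T(x)-T(x')|\le\|x-x'\|_\infty.\tag{2}$$

**Lemma 6.** *The threshold $\tau$ is topical, and Threshold Allocation is truthful.*

*Proof.* Clearly $\tau(x+c\mathbf1)=\tau(x)+c$. If $x'\ge x$, then $\sum_iG(x'_i-\tau(x))\ge1$, so $\tau(x')\ge\tau(x)$.

Suppose a positive value $v_i$ increases. In Cases 1 and 2 nothing changes. In Case 3 the threshold weakly rises, so all other allocations weakly fall and $a_i$ weakly rises.

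Suppose instead that $v_i$ increases from zero. Only a start in Case 2 needs checking. There $a_i\le\min\{\beta,1-m\beta\}$ beforehand. Afterwards, $i$ receives either $\beta$ (in Case 2) or at least $1-m\beta$ (in Case 3). ∎

### 3.2 The optimal tradeoff for every constraint

**Theorem 7.** *For every $f:[1,\infty]\to[0,1]$ and every $k\ge2$, a truthful $f$-stable algorithm achieves ratio $\alpha(f)$. When $\alpha(f)<1$, it is a Threshold Allocation whose profile does not depend on $k$. Consequently,*
$$\alpha(f)\le\mathrm{OPT}_k(f)\le\alpha(f)+1/k\qquad\text{and}\qquad\inf_k\mathrm{OPT}_k(f)=\alpha(f).$$

For each individual $k$, the better of this algorithm and the uniform allocation therefore achieves at least $\mathrm{OPT}_k(f)/2$.

### 3.3 The optimal tradeoff for a given number of advertisers

**Theorem 8.** *Let $\ell>0$ and $k\ge3\big(1+\frac2{3\ell}\big)^\ell$. Then*
$$\mathrm{OPT}_k(f_\ell)=U_k(f_\ell)=1-\max_{0\le y\le1}\,(y^\ell-1/k)(1-y),$$
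*and a Threshold Allocation attains this ratio.*

The hypothesis holds for all $\ell$ when $k\ge6$, since $3e^{2/3}<6$. It also holds for $k=5$ with $\ell\le1$, and for $k=4$ with $\ell\le1/6$.

For general $f$, let $\rho(t)=(1-\phi(t))(1-e^{-t})$, extended to $[0,\infty]$ by its limit. Call $f$ *nondegenerate* if:

- $\phi$ is continuous on $\mathbb R$;
- $\rho$ has a unique maximizer $t_*$ on $[0,\infty]$, and $0<t_*<\infty$;
- $\rho$ is $C^2$ near $t_*$, with $\rho''(t_*)<0$.

Examples are $f_\ell$, the constraint $(\lambda^{2\ell}-1)/(\lambda^{2\ell}+1)$ of [1], and $\min\{1,c\ln\lambda\}$ for $c>0$. In each of these, $(\ln\rho)''<0$ wherever $\rho>0$.

**Theorem 9.** *If $f$ is nondegenerate, then for all sufficiently large $k$ we have $\mathrm{OPT}_k(f)=U_k(f)$, and a Threshold Allocation attains this ratio.*

**Theorem 10.** *For every $f$,*
$$\mathrm{OPT}_2(f)=1-\tfrac12\sup_{t\ge0}\,(1-\phi(2t))(1-e^{-t}),$$
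*and a truthful algorithm attains this ratio. In particular, $\mathrm{OPT}_2(f_\ell)=(1+\alpha_{2\ell})/2$.*

Theorem 9 needs some hypothesis on $f$. Without one, $U_k$ can be wrong even to first order in $1/k$.

**Proposition 11.** *Let $f=\min\{f_1,3/4\}$. Then $\alpha(f)=\frac34$ and $U_k(f)=\frac34+\frac1{2k}-\frac1{4k^2}$, but $\mathrm{OPT}_k(f)\le\frac34+\frac4{k^2}$.*

## 4 An analysis of Threshold Allocation

We express each advertiser's allocation through its distance from a reference point. Stability holds if the reference point moves no faster than the values. Welfare is high if the competing ads are, on average, worth at least the reference point.

**Lemma 12.** *Let $G$ be a profile with $\alpha\le\beta\le f(\infty)$, and let $g$ be $\alpha$-admissible. Suppose that for every set $P$ in Case 3 and every $i\in P$, there is a topical function $\tau_i$ such that*
$$a_i=g(x_i-\tau_i(x))\qquad\text{and}\qquad\sum_{j\ne i}a_jv_j\ge(1-a_i)e^{\tau_i(x)}.$$
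*Then Threshold Allocation with profile $G$ is $f$-stable and achieves ratio $\alpha$.*

*Proof.* In Case 1 the allocation is constant and has ratio at least $1/k\ge\beta\ge\alpha$. So assume $k\beta>1$.

*Stability.* Let $v,v'$ and $\lambda$ be as in Definition 3. If $\lambda=\infty$, the allocations differ by at most $\beta\le f(\infty)$. Otherwise $v$ and $v'$ have the same set $P$. In Case 2 their allocations coincide. In Case 3, by (2), the quantity $x_i-\tau_i(x)$ changes by at most $2\ln\lambda$. Hence $a_i$ changes by at most $\phi(2\ln\lambda)\le f(\lambda)$.

*Welfare.* Let $v_i>0$ be the highest value. In Case 2, $a_i=\beta\ge\alpha$. In Case 3, put $z=x_i-\tau_i(x)$. The welfare is at least $v_i\big(g(z)+(1-g(z))e^{-z}\big)$, which is at least $\alpha v_i$ by (1). ∎

*Proof of Theorem 7.* Let $\alpha=\alpha(f)$. If $\alpha=1$, then $f(\lambda)=1$ for all $\lambda>1$, and highest-bid-wins is $f$-stable.

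Otherwise, the definition of $\alpha(f)$ gives $h_\alpha\le\phi$, and subadditivity then gives $\psi_\alpha\le\phi$. Take
$$G=g=\max\{0,\psi_\alpha\}.$$
This function is continuous, $\alpha$-admissible, and at most $\phi$. It is therefore a profile that vanishes on $(-\infty,0]$, with $\alpha\le\beta\le f(\infty)$.

In Case 3, every advertiser with positive allocation has $v_j>e^\tau$. Lemma 12 thus applies with $\tau_i=\tau$. Lemma 6 gives truthfulness, and Lemma 4 gives the upper bound. ∎

If $\phi$ is continuous, the same proof works with the simpler profile $G=\phi$. For $f_\ell$, that choice is IPA.

**Remark 13.** No analysis of capped IPA could give a constant factor. That algorithm runs IPA with parameter $\ell$ with probability $\gamma$, and otherwise allocates uniformly. For $T>1$, let $f(\lambda)=e^{-T}\min\{1,2\ln\lambda/T\}$, so that $\alpha(f)=e^{-T}$.

By [2, Section 3.3], $f_\ell$ is the smallest constraint that IPA satisfies for all $k$. Stability for all $k$ therefore requires $\gamma f_\ell\le f$, which forces $\gamma\le e^{-T}$ and $\gamma\ell\le e^{-T}/T$. Take one value $1$, then $\lfloor\sqrt k\rfloor$ values $1/T$, and zeros elsewhere. As $k\to\infty$, the limiting welfare is at most
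$$\gamma\,(1-T^{-\ell}+1/T)\le\alpha(f)\,(1+\ln T)/T.$$

## 5 Exact optimality for a given number of advertisers

To attain $U_k$, an advertiser that starts from the uniform share $1/k$ must be able to gain a further $\phi(t)$ at the critical distance $t$. We arrange this by giving each advertiser its own reference point, which is a power mean of its competitors' damped values.

### 5.1 Damping proportional allocation

For $\nu>0$, let
$$\Lambda(s)=\frac{e^{\nu s}}{e^{\nu s}+k-1},\qquad g_0(t)=\inf_{d\ge0}\,\{\Lambda(t-d)+\phi(d)\}.$$
Here $\Lambda(s)$ is the first advertiser's share at $(e^s,1,\dots,1)$ when shares are proportional to $v_i^\nu$. We will use
$$\Lambda'=\nu\Lambda(1-\Lambda),\qquad\Lambda''=\nu^2\Lambda(1-\Lambda)(1-2\Lambda),\qquad\Lambda^{-1}(p)=\frac1\nu\ln\frac{(k-1)p}{1-p}.$$

**Lemma 14.** *Let $0<\alpha<1$ and $\nu>0$. Suppose that:*

*(a) $g_0\ge h_\alpha$;*

*(b) whenever $q=g_0(t)<\alpha$, the infimum is attained at some $d$ for which $p=\Lambda(t-d)$ satisfies $p(1-p)\le q(1-q)$.*

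*Then some Threshold Allocation for $k$ advertisers is $f$-stable and achieves ratio $\alpha$.*

*Proof.* Let $g=\min\{g_0,\alpha\}$. It is nondecreasing, Lipschitz and at most $\Lambda$, and it is positive by (b). It is $\alpha$-admissible by (a) and the subadditivity of $\phi$.

*The damping.* We claim that
$$\pi(z)=z-\Lambda^{-1}(g(z))$$
is nonnegative and nondecreasing. Nonnegativity is the inequality $g\le\Lambda$. Since $\pi$ is locally Lipschitz, monotonicity follows if $g'\le\nu g(1-g)$ wherever $g'$ exists. If $g(t)=\alpha$, then $g'(t)=0$. Otherwise take $d$ from (b). For $\epsilon>0$,
$$g(t+\epsilon)-g(t)\le\Lambda(t-d+\epsilon)-\Lambda(t-d),$$
so $g'(t)\le\nu p(1-p)\le\nu q(1-q)$. This proves the claim.

*The profile.* Define
$$K(z)=\pi(z)+\frac1\nu\ln g(z)=z+\frac1\nu\ln\frac{1-g(z)}{k-1}.\tag{3}$$
The functions $\pi$ and $g$ are nondecreasing and cannot both be constant on an interval, so $K$ is strictly increasing. It is continuous and $K(z)-z$ is bounded, so $K$ is a homeomorphism of $\mathbb R$.

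Let $G=g\circ K^{-1}$. This is a profile with $\beta=\alpha$. Admissibility gives $\alpha=g(+\infty)-g(-\infty)\le f(\infty)$.

*The reference points.* Consider Case 3, where $|P|\ge2$. For $j\in P$, put $z_j=K^{-1}(x_j-\tau)$, so that $a_j=g(z_j)$. By the first form of (3),
$$W_j:=e^{\nu\tau}G(x_j-\tau)=\exp\big(\nu x_j-\nu\,\pi(K^{-1}(x_j-\tau))\big).$$
The first expression is nondecreasing in $x_j$ for fixed $\tau$. The second is nondecreasing in $\tau$ for fixed $x_j$, and is at most $v_j^\nu$. Since $\tau(x)$ is topical, it follows that
$$\tau_i(x):=\frac1\nu\ln\Big(\frac1{k-1}\sum_{j\in P\setminus\{i\}}W_j\Big)=\tau+\frac1\nu\ln\frac{1-a_i}{k-1}$$
is topical. The second form of (3) gives $z_i=x_i-\tau_i$, so $a_i=g(x_i-\tau_i)$.

Finally, $W_j\le v_j^\nu$ says that $v_j\ge e^\tau a_j^{1/\nu}$. This inequality also holds for $j\notin P$. By Jensen's inequality,
$$\sum_{j\ne i}a_jv_j\ge e^\tau\sum_{j\ne i}a_j^{1+1/\nu}\ge e^\tau(1-a_i)\Big(\frac{1-a_i}{k-1}\Big)^{1/\nu}=(1-a_i)e^{\tau_i}.$$
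Lemma 12 completes the proof. ∎

### 5.2 The polynomial family

*Proof of Theorem 8.* By Lemma 4, it suffices to verify the conditions of Lemma 14 with $\alpha=U_k(f_\ell)$.

Let $y$ maximize $(y^\ell-1/k)(1-y)$, and let $R=1-\alpha\in(0,1)$ be the maximum. Put $n=ky^\ell$, a real number in $(1,k)$. The first-order condition is
$$\ell\Big(\frac1y-1\Big)=1-\frac1n,\qquad\text{equivalently}\qquad k=n\Big(1+\frac{1-1/n}\ell\Big)^\ell.\tag{4}$$
The last expression increases with $n$. The hypothesis on $k$ and the bound $1+s\le e^s$ therefore give
$$3\le n<k\le ne^{1-1/n}.\tag{5}$$
Set
$$N=\frac{kn}{k-1}>3,\qquad A=\frac{(n-1)^2}{kn},\qquad\nu=\ell N.\tag{6}$$

*Condition (b).* As $d\to\infty$, the function $\Lambda(t-d)+1-e^{-\ell d}$ tends to $1>\Lambda(t)$. Its minimum $q$ is therefore attained. If it is attained at $d=0$, then $p=q$. Otherwise the first- and second-order conditions give
$$Np(1-p)=e^{-\ell d}=1-q+p,\qquad N(1-2p)\ge1.$$
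Thus $N(1-p)\ge(N+1)/2\ge2$, and $1-q=p\,(N(1-p)-1)\ge p$. So $p\le q\le1-p$, which implies (b).

*Condition (a).* Fix $t>0$ and $d\ge0$. Put $p=\Lambda(t-d)$ and $r=e^{-\ell d}-p$, so that $\Lambda(t-d)+\phi(d)=1-r$. We must show that $r(1-e^{-t})\le R$, so we may assume $r>R$. Since $p+r\le1$, Proposition 17 in the appendix gives
$$\ell t=\frac1N\ln\frac{(k-1)p}{1-p}-\ln(p+r)\ \le\ \frac Ar-\Big(1-\frac1n\Big)-\ln\frac nk.\tag{7}$$

The function $\xi\mapsto-\ell\ln(1-R\xi)$ is convex for $\xi<1/R$. At $\xi_0=k/(n-1)$ we have $1-R\xi_0=y$. Its value there is $-\ln(n/k)$, and by (4) its slope is $\ell R/y=A$. Since $A\xi_0=1-1/n$, the right side of (7) is the tangent line at $\xi_0$ evaluated at $1/r$. Hence $t\le-\ln(1-R/r)$, as required. ∎

### 5.3 General constraints

*Proof of Theorem 9.* Write $U_k=U_k(f)$, and note that $U_k\to\alpha(f)\in(0,1)$. We verify the conditions of Lemma 14 with $\alpha=U_k$ for large $k$. All constants below depend only on $f$.

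Wherever $h_{\alpha(f)}(d)>-1$, we have
$$h_{\alpha(f)}(d)-\phi(d)=\frac{\rho(d)-\rho(t_*)}{1-e^{-d}}.$$
So the left side has maximum zero at $t_*$, with negative second derivative there. It is bounded away from zero outside each neighborhood of $t_*$.

As $(\alpha,s)\to(\alpha(f),0)$, the functions $d\mapsto h_\alpha(s+d)-\phi(d)$ converge to it uniformly, and in $C^2$ near $t_*$. By the implicit function theorem, for $(\alpha,s)$ near $(\alpha(f),0)$ they have a unique maximizer $d(\alpha,s)$, which is $C^1$. Moreover, $\psi'_\alpha(s)=h'_\alpha(s+d(\alpha,s))>0$. Hence there are $\delta,c,C>0$ such that, for all large $k$, the function $\psi=\psi_{U_k}$ satisfies
$$c\le\psi'\le C\quad\text{and}\quad|\psi''|\le C\qquad\text{on }[-\delta,\delta].$$
The definition of $U_k$ gives $\psi(0)=1/k$. Choose $\nu=\psi'(0)k^2/(k-1)\in[ck,2Ck]$. Then $\Lambda$ and $\psi$ have the same value and derivative at zero.

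*Condition (a).* It suffices to show that $\Lambda\ge\psi$. Let $s_0=-1/(ck)$, $s_1=\Lambda^{-1}(1/4)$ and $s_2=\Lambda^{-1}(U_k)$. Both $s_1$ and $s_2$ are positive and $O((\ln k)/k)$. The following ranges cover $\mathbb R$.

- For $s\le s_0$, we have $\psi(s)\le1/k+cs_0=0$.
- On $[s_0,s_1]$, we have $e^{-2C/c}/k\le\Lambda\le1/4$, so $\Lambda''=\Omega(k)$ exceeds $C$. Thus $\Lambda-\psi$ is convex there, with minimum zero at $s=0$.
- For $s_1\le s\le s_2$, we have $\psi(s)\le1/k+Cs_2\le1/4\le\Lambda(s)$.
- For $s\ge s_2$, we have $\psi(s)\le U_k\le\Lambda(s)$.

*Condition (b).* Since $\phi(\infty)=1-\rho(\infty)>\alpha(f)$, we have $\phi(\infty)>U_k$ for large $k$. So if $q=g_0(t)<U_k$, the infimum is attained at some $d$, and $p=\Lambda(t-d)\le q<U_k$.

Suppose that $p>1-U_k$, and increase $d$ by
$$\Lambda^{-1}(p)-\Lambda^{-1}(p/2)=\frac1\nu\ln\frac{2-p}{1-p}=O(1/k).$$
This lowers $\Lambda(t-d)$ by $p/2=\Omega(1)$ and raises $\phi(d)$ by at most $\phi(O(1/k))=o(1)$, uniformly in $t$. That contradicts minimality for large $k$. Hence $p\le1-U_k$, so $p\le q\le1-p$ and (b) holds. ∎

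*Proof of Proposition 11.* Here $1-\phi(t)=\max\{e^{-t},1/4\}$ for $t\ge0$, which gives the stated values of $\alpha(f)$ and $U_k(f)$.

Suppose an $f$-stable algorithm achieves $3/4+\epsilon$ with $\epsilon>0$. An advertiser who has the only positive value receives at least $3/4+\epsilon$. Since $f\le3/4$, every advertiser receives at least $\epsilon$ on every input.

Give value $1$ to $m=\lceil k/2\rceil$ advertisers and value $0$ to the rest. One of the former, say $i$, receives at most $1/m$. Multiply $v_i$ by $\sqrt2$ and divide the other values by $\sqrt2$. Now $a_i\le1/m+1/2$, so
$$\frac34+\epsilon\le a_i+\frac12\big(1-a_i-(k-m)\epsilon\big)\le\frac34+\frac1{2m}-\frac{(k-m)\epsilon}2.$$
Hence $\epsilon\le1/(m(k-m+2))\le4/k^2$. ∎

### 5.4 Two advertisers

*Proof of Theorem 10.* Let $\alpha$ be the claimed value.

*Upper bound.* Fix $t>0$ and a sequence with $L=\prod_j\lambda_j\ge e^t$. Let $F=\sum_jf(\lambda_j)$. Move from $v=(L,1)$ to $v'=(1,L)$ by dividing the first value and multiplying the second by each $\lambda_j$ in turn. If $L=\infty$, instead move from $v=(1,0)$ to $v'=(0,1)$ in one step.

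Stability gives $a_2(v)+a_1(v')\ge1-F$. On one of the two inputs, the ratio is therefore at most $1-\frac12(1-F)(1-e^{-t})$. The infimum of $F$ over such sequences is $\phi(2t)$.

*Lower bound.* If $\alpha=1$, highest-bid-wins is $f$-stable. Otherwise, the definition of $\alpha$ gives $2h_\alpha(t)\le1+\phi(2t)$ for $t\ge0$. For $s\in\mathbb R$ and $d,d'\ge0$, it follows that
$$h_\alpha(s+d)+h_\alpha(-s+d')\le1+\phi(d+d')\le1+\phi(d)+\phi(d').$$
The first inequality is trivial if either term is $-1$, and otherwise follows from concavity. Thus $\psi_\alpha(s)+\psi_\alpha(-s)\le1$.

Define $b(s)=\frac12\big(1+\psi_\alpha(s)-\psi_\alpha(-s)\big)$. Then $b\ge\psi_\alpha$, the function $b$ is $\alpha$-admissible, and $b(s)+b(-s)=1$. Its values differ by at most $f(\infty)\le1$, so they lie in $[0,1]$.

Allocate $a_1=b(\ln(v_1/v_2))$ and $a_2=1-a_1$, extending $b$ to $\pm\infty$ by limits. This rule is truthful, and it achieves ratio $\alpha$ by (1). It is $f$-stable because a change of values by a finite factor $\lambda$ moves $\ln(v_1/v_2)$ by at most $2\ln\lambda$, and any two allocations differ by at most $f(\infty)$. ∎

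## 6 Multiple slots

Suppose there are $S\le k$ slots with click rates $w_1\ge\dots\ge w_S\ge w_{S+1}=0$. Placing ad $i$ in slot $j$ yields welfare $v_iw_j$. Each ad appears at most once, and slots may be left empty.

**Theorem 15.** *For every $f$, a truthful algorithm obtains an $\alpha(f)$ fraction of the optimal welfare, while for all $i$ and $j$ the probability that ad $i$ appears in the first $j$ slots is $f$-stable.*

*Proof.* Let $\alpha=\alpha(f)$. If $\alpha=1$, sort the ads by value. Otherwise let $G$ be the profile from Theorem 7. Set $a^{(0)}=0$, and define $a^{(j)}$ for $1\le j\le S$ as follows. Advertisers outside $P$ receive zero. If $m\beta\le j$, each $i\in P$ receives $\beta$. Otherwise $a^{(j)}_i=G(x_i-\sigma_j)$, where $\sigma_j$ is the largest threshold for which the total is $j$.

These vectors are nondecreasing in $j$ and have totals $\min\{j,m\beta\}$. The matrix with columns $a^{(j)}-a^{(j-1)}$ is therefore doubly substochastic, so it is a distribution over partial matchings. As in Lemmas 6 and 12, each $a_i^{(j)}$ is nondecreasing in $v_i$ and $f$-stable. Advertiser $i$ receives $\sum_j(w_j-w_{j+1})a_i^{(j)}$ clicks in expectation, which gives truthfulness.

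Order the values so that $v_1\ge\dots\ge v_k$. If $m\beta>j$, every advertiser with positive allocation has value above $e^{\sigma_j}$. By (1),
$$a^{(j)}\cdot v=je^{\sigma_j}+\sum_ia_i^{(j)}(v_i-e^{\sigma_j})\ge\sum_{i\le j}\big(a_i^{(j)}v_i+(1-a_i^{(j)})e^{\sigma_j}\big)\ge\alpha\sum_{i\le j}v_i.$$
If $m\beta\le j$, the same bound holds because $\beta\ge\alpha$. Summing with weights $w_j-w_{j+1}$ proves the welfare guarantee. ∎

## 7 Future work

Theorem 7 settles the tradeoff for guarantees that do not depend on the number of advertisers. For a given number of advertisers, two questions remain.

First, we have not determined $\mathrm{OPT}_k(f_\ell)$ for $k=3$, or for $k=4,5$ outside the range of Theorem 8. We conjecture that it equals $U_k(f_\ell)$ in these cases too. Second, for an arbitrary $f$ and a fixed $k\ge3$, we know $\mathrm{OPT}_k(f)$ only to within an additive $1/k$. Proposition 11 shows that an exact answer there needs a stronger upper bound than $U_k$.

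## A Auxiliary propositions and proofs

Throughout, $k$ is an integer, $n$ satisfies (5), and $A$ and $N$ are given by (6). In particular, $k\ge4$. For $x>1$, let
$$\Gamma(x)=(x-1)^2+(k-1)\Big(1+2\ln\frac{x-1}{k-1}\Big)-k(x-1)-kx\ln\frac xk.$$

**Proposition 16.** $\Gamma(n)\ge0$.

*Proof.* We have $\Gamma(k)=\Gamma'(k)=0$, and $\Gamma''(x)=2-\frac{2(k-1)}{(x-1)^2}-\frac kx$ is increasing. By Taylor's formula,
$$\frac{\Gamma(x)}{(k-x)^2}=\int_0^1(1-s)\,\Gamma''\big(k-s(k-x)\big)\,ds$$
is increasing on $(1,k)$. It therefore suffices to find $n_0\in(1,n]$ with $\Gamma(n_0)\ge0$.

For $k=4$ and $k=5$, take $n_0=3$. The respective values of $\Gamma(3)$ are
$$-1+6\ln\tfrac23+12\ln\tfrac43>0.019\qquad\text{and}\qquad-2-8\ln2+15\ln\tfrac53>0.11.$$

For $k\ge6$, let $n_0$ solve $n_0e^{1-1/n_0}=k$. Then $3\le n_0\le n$, by $3e^{2/3}<6$ and (5). The last two terms of $\Gamma(n_0)$ cancel. The bound $e^{-s}\le1-s+s^2/2$ for $s\ge0$ gives $k\le e(n_0-1+1/6)$. Writing $M=k-1$, we obtain $n_0-1\ge(M+0.54)/e$. Using $\ln(1+s)\ge s/(1+s)$,
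$$\frac{\Gamma(n_0)}M=\frac{(n_0-1)^2}M+1+2\ln\frac{n_0-1}M\ge\frac{M+1.08}{e^2}+\frac{1.08}{M+0.54}-1.$$
The right side is increasing for $M\ge5$, and exceeds $0.017$ at $M=5$. ∎

**Proposition 17.** *For all $p,r>0$ with $p+r\le1$,*
$$E(p,r):=\frac Ar-\Big(1-\frac1n\Big)-\ln\frac nk+\ln(p+r)-\frac1N\ln\frac{(k-1)p}{1-p}\ \ge\ 0.$$

*Proof.* Since $p+r\ge r$ and $1-p\ge r$,
$$E(p,r)\ge\frac Ar+\Big(1+\frac1N\Big)\ln r-\frac1N\ln p-O(1).$$
So $E\to\infty$ as $\min\{p,r\}\to0$, and $E$ attains its minimum. Let $(p,r)$ be a minimizer.

**Case 1: $p+r=1$.** Put $z=p/(1-p)$, so that $1/r=1+z$. Then
$$E=A+Az-\Big(1-\frac1n\Big)-\ln\frac nk-\frac1N\ln\big((k-1)z\big).$$
This is smallest at $z=1/(AN)=(k-1)/(n-1)^2$, where it equals $\Gamma(n)/(kn)$. That value is nonnegative by Proposition 16.

**Case 2: $p+r<1$.** Put $w=p+r$. The first-order conditions are $w=Np(1-p)$ and $r^2=Aw$. They give $r=p\,(N(1-p)-1)$ and
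$$\chi(p):=\frac{p\,(N(1-p)-1)^2}{1-p}=AN.\tag{8}$$
Let $X=2w/r$ and $Y=N(1-2p)$. The Hessian of $E$ at this point is
$$\frac1{w^2}\begin{pmatrix}Y-1&-1\\-1&X-1\end{pmatrix}.$$
It is positive semidefinite, so $X,Y\ge1$ and $1/X+1/Y\le1$. Substituting $1/X=\frac12-\frac1{2N(1-p)}$ turns the last inequality into
$$N(1-p)(1-2p)\ge1.\tag{9}$$
The solutions of (9) in $(0,1)$ form an interval on which $N(1-p)>1$. On this interval $\chi$ is strictly increasing, because
$$(\ln\chi)'(p)=\frac{N(1-p)(1-2p)-1}{p(1-p)\,(N(1-p)-1)}.$$
Thus (8) and (9) have at most one common solution.

At $p=1/k$ we have $N(1-p)=n$. So (8) holds there, and (9) holds because $n(1-2/k)\ge3/2$. The minimizer is therefore $(p,r)=(1/k,(n-1)/k)$, where $E=0$. ∎
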